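# A Sharp Clifford Theorem for Coherent Systems on Branched Covers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f:X\to B$ be a cover of compact Riemann surfaces whose ramification indices are at most two. Suppose that the gonality of $B$ is large compared with the number of branch points. We show that, among semistable bundles of a given rank on $X$, the trivial bundle has the most unstable direct image. For simple covers we describe the cases of equality in terms of Young diagrams. When $B$ is general, this gives an asymptotically sharp bound on the number of sections of an $\alpha$-semistable coherent system on $X$. The proof reduces the problem to a moment map equation on a single fibre.

## §1. Introduction

Clifford's theorem bounds the number of sections of a line bundle in terms of its degree. Analogous bounds hold for semistable bundles [BGN] and for $\alpha$-semistable coherent systems [LN]. On most curves they are far from sharp. In this paper we examine the case of *branched covers*.

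The Hitchin–Kobayashi correspondence of [BG] identifies the $\alpha$-stable coherent systems with the irreducible solutions of the orthonormal vortex equations. It leaves open the question of which degrees, ranks and numbers of sections occur. This is the basic problem of higher rank Brill–Noether theory (see [BGMN] and [N]). The answer is known for small slopes [BGN], and essentially known on hyperelliptic curves [BMNO]. There are refinements of Clifford's bound in [M], and strong bounds for plane curves and for curves on K3 surfaces in [FL].

We call a cover $f:X\to B$ of degree $n$ *simple* if it has $b>0$ branch points, each local monodromy is a transposition, and the monodromy group is $S_n$. We write $g$ and $h$ for the genera of $X$ and $B$, and $t_+=\max(t,0)$.

**Theorem A (4.3).** *There is an absolute constant $c$ with the following property. Fix $n\ge2$ and $r\ge1$, and put $N=nr$. Let $B$ be a general curve of genus $h\geq 2$, and let $f:X\to B$ be any simple cover of degree $n$ with $b\le h/(2N^{4N^2})$. Put $\epsilon=cnh/\log h$.*

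1. *If a coherent system of type $(d,r,k)$ on $X$ is $\alpha$-semistable for some $\alpha>0$, then*
$$\Big(\frac kr-\epsilon\Big)_+\Big(\frac{k-d}{r}+g-1-\epsilon\Big)_+\le\frac{b^2}{16(n-1)}.\tag{1.1}$$
2. *Suppose that $n-1=pq$, and that $r$ is the dimension of the irreducible representation of $S_{n-1}$ whose diagram is a $p\times q$ rectangle. Then $X$ carries a stable bundle $E$ of rank $r$ with*
$$\frac{h^0(E)}r\ge\frac b{4q}-n,\qquad \frac{h^1(E)}r\ge\frac b{4p}-n.$$

The system $(E,H^0(E))$ in (2) is $\alpha$-stable for small $\alpha$. Thus (1.1) is asymptotically sharp when $h\to\infty$ with $b$ proportional to $h$. In that limit, the number of sections per unit rank at slope at most $g-1$ is bounded by $(1+o(1))\,b/(4\sqrt{n-1})$. The bundles in (2) attain this when $n-1$ is a square.

Theorem A follows from an exact statement about direct images. If the Harder–Narasimhan factors of $f_*E$ have ranks $r_i$ and slopes $\mu_i$, we set
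$$S(E)=\sum_i r_i\,\big(\mu_i-\mu(f_*E)\big)^2 .$$

**Theorem B (3.3, 3.4, 3.5).** *Let $f:X\to B$ be a cover of degree $n\ge2$ with $b$ branch points and all ramification indices at most two. Fix $r$, put $N=nr$, and suppose that*
$$\operatorname{gon}(B)>N^{4N^2}\,b.\tag{1.2}$$

1. *Every semistable bundle $E$ of rank $r$ on $X$ satisfies $S(E)\le r\,S(\mathcal O_X)$. If $f$ is simple, this reads*
$$S(E)\le\frac{r\,b^2}{4n(n-1)}.\tag{1.3}$$
2. *Suppose that $f$ is simple and that equality holds. Then there is an $r$-dimensional representation $\rho$ of $S_{n-1}$ such that the numbers $\mu_i-\mu(f_*E)$, counted with multiplicities $r_i$, are $\frac{b}{2n(n-1)}$ times the eigenvalues of the Jucys–Murphy operator on $\operatorname{Ind}_{S_{n-1}}^{S_n}\rho$.*
3. *If $f$ is simple, every irreducible $\rho$ of dimension $r$ arises in this way from a stable bundle.*

Stability of $f_*E$ for *general* $E$ is the subject of a conjecture of Beauville [B]. The problem of describing the semistable bundles with unstable direct image is posed in [CLV]. Theorem B measures the worst case.

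Several ingredients of the proof have appeared elsewhere. The bundles in (3) are isotypic components of the Galois closure. Their degrees are given by the Chevalley–Weil formula, and over $\mathbb P^1$ such bundles are studied in [CVZ]. The device of balancing a block matrix and then estimating its off-diagonal blocks is used in [DGOS]. Our final estimate has the form of the Welch bound [W], and subspaces attaining that bound are constructed from symmetric groups in [FIJM].

Our results do not reach covers of $\mathbb P^1$, and so they do not settle the Brill–Noether problem on the general curve. The constant in (1.2) also depends on the rank. Some hypothesis which is linear in $b$ is however necessary (Remark 3.6).

Section 2 contains definitions and basic properties. Theorem B is proved in Section 3, and Theorem A in Section 4.

## §2. Definitions and basic properties

All curves are smooth, connected and projective over $\mathbb C$. We use freely that semistability is preserved by finite pullbacks and by tensor products.

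**Definition 2.1.** A *coherent system of type $(d,r,k)$* is a pair $(E,V)$, where $E$ is a bundle of degree $d$ and rank $r$, and $V\subset H^0(E)$ has dimension $k$. Its *$\alpha$-slope* is $(d+\alpha k)/r$. It is *$\alpha$-semistable* if no subsystem has larger $\alpha$-slope.

**Lemma 2.2.** *Let $Z$ be a curve and $V$ a vector space.*

1. *If $V\otimes\mathcal O_Z\to Q$ is a surjection onto a bundle with $\deg Q<\operatorname{gon}(Z)$, then its kernel is $V_0\otimes\mathcal O_Z$ for a subspace $V_0\subset V$.*
2. *If every subsheaf of a bundle $W$ has degree less than $\operatorname{gon}(Z)$, then $H^0(W)\to W_z$ is injective for general $z\in Z$.*

*Proof.* If the map from $Z$ to the Grassmannian were not constant, a ratio of Plücker coordinates would be a non-constant function of degree at most $\deg Q$. This proves (1). For (2), apply (1) to the image of $H^0(W)\otimes\mathcal O_Z\to W$. ∎

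Now let $f:X\to B$ have degree $n\geq 2$, with $b$ branch points and ramification indices at most two. Let $\pi:Z\to B$ be its Galois closure, with group $G$. Taking characteristic polynomials of functions shows that $\operatorname{gon}(Z)\ge\operatorname{gon}(B)$.

Let $\Omega$ be the set of the $n$ maps $x:Z\to X$ over $B$. The group $G$ acts transitively on $\Omega$ by $\sigma x=x\circ\sigma^{-1}$. The ramification divisor $R$ of $\pi$ is reduced, of degree $b|G|/2$, and the stabilizer of $z\in R$ is generated by an involution $\sigma_z$. For $x\ne y$ put
$$m_{xy}=\frac1{|G|}\,\#\{z\in R:\sigma_zx=y\},\qquad \|m\|^2=\sum_{x\ne y}m_{xy}^2 ,$$
where the sum is over ordered pairs. If $f$ is simple, then
$$m_{xy}=2\kappa,\qquad\text{where }\ \kappa=\frac b{2n(n-1)}.\tag{2.1}$$

For a subgroup $\Gamma\subset G$ and a representation $W$ of $\Gamma$, let $\mathcal V_\Gamma(W)=(\mathcal O_Z\otimes W)^\Gamma$. This is a bundle on $Z/\Gamma$. Its pullback to $Z$ consists of the sections of $W\otimes\mathcal O_Z$ whose value at each point is fixed by the stabilizer of that point in $\Gamma$. In particular, for an irreducible representation $W$ of $G$,
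$$\mu(\mathcal V_G(W))=-\frac b4+\frac{c_W}2,\tag{2.2}$$
where $c_W$ is the scalar by which the central element $|G|^{-1}\sum_{z\in R}\sigma_z$ acts on $W$.

**Lemma 2.3.** $S(\mathcal O_X)\ge\|m\|^2/4$.

*Proof.* The bundle $f_*\mathcal O_X$ is the direct sum of the $\mathcal V_G(W)$ over the irreducible summands $W$ of $\mathbb C^\Omega$. On $\mathbb C^\Omega$ the central element above has constant diagonal and off-diagonal entries $m_{xy}$. So (2.2) gives
$$\sum_W\dim W\,\big(\mu(\mathcal V_G(W))-\mu(f_*\mathcal O_X)\big)^2=\|m\|^2/4 .$$
By convexity the left side is at most $S(\mathcal O_X)$. ∎

We next describe the structure that we shall find on a fibre of $f_*E$. Fix rational numbers $\xi_1>\dots>\xi_\ell$. Put $w_j=\xi_j-\xi_{j+1}$ for $j<\ell$, and $w_\ell=\xi_\ell$.

**Definition 2.4.** A *configuration* is a vector space $U=\bigoplus_{x\in\Omega}U_x$ together with a flag $\Phi_1\subset\dots\subset\Phi_\ell=U$. Morphisms preserve the summands and the flag. A subspace $U'$ is *graded* if $U'=\bigoplus (U'\cap U_x)$. Its *weight* is
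$$\operatorname{wt}(U')=\sum_jw_j\dim(\Phi_j\cap U'),$$
and its *slope* is $\operatorname{wt}(U')/\dim U'$. Stability and semistability are defined by comparing the slopes of graded subspaces.

The weight is supermodular, and is additive for the induced flags on subspaces and quotients. So every configuration has a canonical Harder–Narasimhan filtration by graded subspaces. It can be refined to a filtration with stable factors.

Given a Hermitian metric for which the $U_x$ are orthogonal, write $\Pi_\Phi$ for the orthogonal projection onto a subspace $\Phi$, and set
$$\Xi=\sum_jw_j\Pi_{\Phi_j}.\tag{2.3}$$
This operator has the eigenvalue $\xi_j$ with multiplicity $\dim\Phi_j/\Phi_{j-1}$. We denote its blocks by $\Xi_{xy}:U_y\to U_x$.

**Lemma 2.5.** *A stable configuration of slope $\beta$ has such a metric with $\Xi_{xx}=\beta\,\mathbf I$ for all $x$.*

*Proof.* Let $S(\prod_x \mathrm{GL}(U_x))$ act on the product of the Grassmannians containing $\Phi_1,\dots,\Phi_{\ell-1}$, polarized by $(w_1,\dots,w_{\ell-1})$. Its one-parameter subgroups define filtrations by graded subspaces. So by the Hilbert–Mumford criterion a stable configuration is a stable point. The moment map is the trace-free part of $\bigoplus_x\Xi_{xx}$. By the Kempf–Ness theorem, the orbit of a stable point meets the zero set of the moment map ([KN]; see also [K]). ∎

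Finally, we attach a Hermitian operator to a lattice. Let $\mathcal O$ be the local ring of a point of $Z$, with parameter $t$ and fraction field $K=\mathbb C(Z)$. Let $U$ be a Hermitian vector space and $\Lambda\subset U\otimes K$ an $\mathcal O$-lattice.

**Definition 2.6.** Let $\Lambda(i)\subset U$ be the reduction modulo $t$ of $t^i\Lambda\cap(U\otimes\mathcal O)$. These subspaces form a decreasing filtration. Let $A_\Lambda$ be the Hermitian operator which acts as $i$ on $\Lambda(i)\cap\Lambda(i+1)^\perp$. For a subspace $\Phi\subset U$ and $M\gg0$, put
$$d(\Lambda,\Phi)=\operatorname{length}\frac{\Lambda\cap(\Phi\otimes K)}{t^M\,\Phi\otimes\mathcal O}-M\dim\Phi .$$

Suppose that a bundle on $Z$ has generic fibre $U\otimes K$ and stalks $\Lambda_z$. Then its subbundle with generic fibre $\Phi\otimes K$ has degree $\sum_zd(\Lambda_z,\Phi)$. Notice also that if $\Lambda$ splits along an orthogonal decomposition of $U$, then so does $A_\Lambda$.

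**Lemma 2.7.**

1. *We have $d(\Lambda,\Phi)\le\operatorname{Tr}(\Pi_\Phi A_\Lambda)$, with equality for $\Phi=U$. Whenever equality holds, $\Pi_\Phi$ commutes with $A_\Lambda$.*
2. *If $t\Lambda\subset\Lambda'\subset\Lambda$, then $A_\Lambda-A_{\Lambda'}$ is an orthogonal projection. It commutes with $A_\Lambda$, and its rank is the length of $\Lambda/\Lambda'$.*

*Proof.* For $M\gg0$ we have $A_\Lambda+M=\sum_{i>-M}\Pi_{\Lambda(i)}$. Filtering $\Lambda\cap(\Phi\otimes K)$ by the order of the pole gives
$$d(\Lambda,\Phi)+M\dim\Phi\le\sum_{i>-M}\dim(\Phi\cap\Lambda(i))\le\sum_{i>-M}\operatorname{Tr}(\Pi_\Phi\Pi_{\Lambda(i)}).$$
Both inequalities are equalities for $\Phi=U$. Equality in the second forces $\Pi_\Phi$ to commute with each $\Pi_{\Lambda(i)}$. This proves (1).

In (2) we have $\Lambda(i+1)\subset\Lambda'(i)\subset\Lambda(i)$. So the operators $\Pi_{\Lambda(i)}-\Pi_{\Lambda'(i)}$ are projections onto subspaces of distinct eigenspaces of $A_\Lambda$. Their sum is $A_\Lambda-A_{\Lambda'}$, and its trace is given by (1). ∎

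## §3. The main result

In this section we prove Theorem B. We assume (1.2) throughout. Let $E$ be a semistable bundle of rank $r$ on $X$, and let $F_1\subset\dots\subset F_\ell=f_*E$ be the Harder–Narasimhan filtration. We may assume that $\ell\ge2$. Take $\xi_j=\mu_j-\mu(f_*E)$ in Definition 2.4. Summation by parts gives
$$S(E)=\sum_{j=1}^\ell w_j\deg F_j.\tag{3.1}$$

On $Z$ we define
$$\mathcal U=\bigoplus_{x\in\Omega}x^*E,\qquad\mathcal G=\pi^*f_*E,\qquad\mathcal F_j=\pi^*F_j .$$
The bundle $\mathcal U$ is semistable, say of slope $\nu$. The group $G$ acts on $\mathcal U$, permuting the summands, and the natural map $\mathcal G\to\mathcal U$ is equivariant and injective. Its image is
$$\mathcal G=\{(s_x):\ s_x(z)=s_y(z)\ \text{ whenever } z\in R\text{ and }\sigma_zx=y\}.\tag{3.2}$$
Here both values lie in the fibre of $E$ at $x(z)=y(z)$. Indeed, where $f$ is given by $t\mapsto t^2$, a frame $e_i$ of $E$ gives generators $e_i,te_i$ of $f_*E$. These map to $(e_i,e_i)$ and $(te_i,-te_i)$.

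In particular $\mathcal U(-R)\subset\mathcal G\subset\mathcal U$, so that
$$\nu-\deg R\le\mu_{\min}(\mathcal G)\le\mu_{\max}(\mathcal G)\le\nu.\tag{3.3}$$
At each $z\notin R$, the fibres of $\mathcal U$ and of the $\mathcal F_j$ form a configuration. The proof has four steps:

1. we show that this configuration is generically constant,
2. we balance it and estimate (3.1) point by point,
3. we show that equality produces a representation of $S_{n-1}$, and
4. we construct the extremal bundles.

### Step 1: The configuration is constant

**Proposition 3.1.** *There are a configuration $(U,\Phi_\bullet)$ and isomorphisms $U_x\otimes K\cong x^*E\otimes K$ which carry each $\Phi_j\otimes K$ to $\mathcal F_j\otimes K$.*

*Proof.* Put $\mathcal T_j=(\mathcal G/\mathcal F_j)(R)$. Composition with $\mathcal F_j\to\mathcal U$ and with $\mathcal U\to\mathcal G(R)\to\mathcal T_j$ defines a map of bundles on $Z\times Z$,
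$$\varphi:\ \bigoplus_x(x^*E)^*\boxtimes x^*E\longrightarrow\bigoplus_{j<\ell}\mathcal F_j^*\boxtimes\mathcal T_j .$$
For $z,z'\notin R$, the kernel of $\varphi(z,z')$ is the space of morphisms from the configuration at $z$ to the configuration at $z'$.

Let $e\le N^2$ be the generic rank of $\varphi$. We can regard $\bigwedge^e\varphi$ as a non-zero section of $W_1\boxtimes W_2$, where
$$W_1=\Big(\mathcal U\otimes\bigoplus_{j<\ell}\mathcal F_j^*\Big)^{\otimes e},\qquad W_2=\Big(\mathcal U^*\otimes\bigoplus_{j<\ell}\mathcal T_j\Big)^{\otimes e}.$$
Each $W_i$ has rank at most $N^{3N^2}$. The $\mathcal F_j$ form the Harder–Narasimhan filtration of $\mathcal G$, so (3.3) gives $\mu_{\max}(W_i)\le e\deg R$. Every subsheaf of $W_i$ therefore has degree at most
$$N^{3N^2}\cdot N^2\cdot n!\,b/2\ \le\ N^{4N^2}b\ <\ \operatorname{gon}(Z).$$

By Lemma 2.2, the map $H^0(W_1)\otimes H^0(W_2)\to W_{1,z_0}\otimes W_{2,z_0}$ is injective for general $z_0\notin R$. By the Künneth formula, $\bigwedge^e\varphi$ does not vanish at $(z_0,z_0)$. Hence $\varphi$ has constant rank near this point, and its kernel is a subbundle there.

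The identity of the configuration at $z_0$ thus extends to a section of $\ker\varphi$ over a Zariski open subset of $\{z_0\}\times Z$. This section is invertible near $z_0$, and gives the required isomorphisms. ∎

### Step 2: The inequality

Refine the Harder–Narasimhan filtration of the configuration $U$ to a filtration
$$0=U^0\subset U^1\subset\dots\subset U^s=U$$
with stable factors, of slopes $\beta_1\ge\dots\ge\beta_s$. Let $\mathcal U^a\subset\mathcal U$ be the subbundle with generic fibre $U^a\otimes K$. It is the direct sum of subbundles $\mathcal U^a_x\subset x^*E$.

**Lemma 3.2.** *Suppose that $\beta_a>\beta_{a+1}$ or $a=s$. Then all the $\mathcal U^a_x$ have rank $\dim U^a/n$. If $z\in R$ and $\sigma_zx=y$, then $\mathcal U^a_x$ and $\mathcal U^a_y$ have the same fibre at $z$.*

*Proof.* At a general point, the fibre of $\mathcal U^a$ is a term of the Harder–Narasimhan filtration of the configuration there. This filtration is canonical, and is unaffected by relabelling the summands. Since $G$ preserves the $\mathcal F_j$, it preserves $\mathcal U^a$ generically, and hence everywhere. The first claim follows from transitivity, and the second from invariance under $\sigma_z$. ∎

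We now pass to the associated graded objects, which we mark with a bar. Thus $\bar U=\bigoplus U^a/U^{a-1}$, with the induced flag $\bar\Phi_\bullet$, and
$$\bar{\mathcal G}=\bigoplus_a\frac{\mathcal G\cap\mathcal U^a}{\mathcal G\cap\mathcal U^{a-1}}\ \subset\ \bar{\mathcal U}=\bigoplus_a\frac{\mathcal U^a}{\mathcal U^{a-1}} .$$
Let $\bar{\mathcal F}_j$ be the subbundle of $\bar{\mathcal G}$ with generic fibre $\bar\Phi_j\otimes K$. It contains the associated graded sheaf of $\mathcal F_j$, which has the same rank. So $\deg\mathcal F_j\le\deg\bar{\mathcal F}_j$, with equality for $j=\ell$.

Give each factor of $\bar U$ the metric of Lemma 2.5, and make the factors orthogonal. The operator $\Xi$ on $\bar U$ defined by (2.3) then satisfies
$$\operatorname{Tr}\Xi=0,\qquad\operatorname{Tr}\Xi^2=S(E).\tag{3.4}$$
Its block diagonal part $\beta=\bigoplus_x\Xi_{xx}$ acts as $\beta_a$ on $U^a/U^{a-1}$.

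For $z\in Z$, let $A_z$ and $A_z-D_z$ be the operators attached by Definition 2.6 to the stalks of $\bar{\mathcal U}$ and $\bar{\mathcal G}$. Both vanish for almost all $z$, and $D_z=0$ unless $z\in R$. Recall that $w_j>0$ for $j<\ell$. So (3.1) and Lemma 2.7(1) give
$$|G|\,S(E)\le\sum_jw_j\deg\bar{\mathcal F}_j\le\sum_{z\in Z}\operatorname{Tr}(\Xi A_z)-\sum_{z\in R}\operatorname{Tr}(\Xi D_z).\tag{3.5}$$

We estimate the two sums separately. Each $A_z$ preserves the summands $\bar U_x$ and the factors $U^a/U^{a-1}$. Using $\operatorname{Tr}\beta=0$ and the semistability of $\mathcal U$, we get
$$\begin{aligned}\sum_z\operatorname{Tr}(\Xi A_z)&=\sum_a\beta_a\deg(\mathcal U^a/\mathcal U^{a-1})\\&=\sum_{a<s}(\beta_a-\beta_{a+1})(\deg\mathcal U^a-\nu\operatorname{rank}\mathcal U^a)\ \le\ 0 .\end{aligned}\tag{3.6}$$

Now let $z\in R$. By (3.2) and Lemma 2.7(2), $D_z$ is a direct sum of orthogonal projections $D_{z,xy}$, one for each pair $\{x,y\}$ exchanged by $\sigma_z$. The projection $D_{z,xy}$ acts on $\bar U_x\oplus\bar U_y$ and preserves each factor of $\bar U$.

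Its total rank on the first $a$ factors is the length of the $\{x,y\}$-part of $\mathcal U^a/(\mathcal G\cap\mathcal U^a)$ at $z$. By (3.2), this is the dimension of the sum of the fibres of $\mathcal U^a_x$ and $\mathcal U^a_y$. By Lemma 3.2 it equals $\dim U^a/n$ whenever $\beta_a>\beta_{a+1}$ or $a=s$. It follows that
$$\operatorname{Tr}(\beta D_{z,xy})=\tfrac1n\operatorname{Tr}\beta=0 .$$

So only the off-diagonal blocks of $\Xi$ contribute to $\operatorname{Tr}(\Xi D_{z,xy})$. The matrix
$$\begin{pmatrix}0&\Xi_{xy}\\ \Xi_{yx}&0\end{pmatrix}$$
has eigenvalues $\pm\tau_1,\dots,\pm\tau_r$, where the $\tau_i$ are the singular values of $\Xi_{xy}$. Writing $\|\cdot\|$ for the Hilbert–Schmidt norm, we obtain
$$-\operatorname{Tr}(\Xi D_{z,xy})\le\sum_i\tau_i\le\sqrt r\,\|\Xi_{xy}\|.\tag{3.7}$$

Combining (3.4)–(3.7) with the Cauchy–Schwarz inequality gives
$$S(E)\le\frac{\sqrt r}2\sum_{x\ne y}m_{xy}\|\Xi_{xy}\|\le\frac{\sqrt r}2\,\|m\|\,\big(S(E)-\|\beta\|^2\big)^{1/2}.\tag{3.8}$$
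Hence $S(E)\le r\|m\|^2/4$. This applies in particular to $\mathcal O_X$. Together with Lemma 2.3 and (2.1), it proves the following.

**Proposition 3.3.** *We have $S(\mathcal O_X)=\|m\|^2/4$ and $S(E)\le rS(\mathcal O_X)$. If $f$ is simple, then $S(\mathcal O_X)=b^2/(4n(n-1))$.*

### Step 3: The case of equality

From now on $f$ is simple. Fix $x\in\Omega$, with stabilizer $H\cong S_{n-1}$. For a representation $\rho$ of $H$, the *Jucys–Murphy operator* on $\operatorname{Ind}_H^G\rho=\mathbb C[G]\otimes_{\mathbb C[H]}\rho$ is
$$J_\rho(\sigma\otimes v)=\sum_{y\ne x}\sigma\cdot(x\,y)\otimes v .$$
Use the coset representatives $1$ and $(x\,y)$, indexed by $x$ and by $y\neq x$. Since $(x\,y)(x\,w)=(x\,w)(y\,w)$, the diagonal blocks of $J_\rho$ vanish, and the others are
$$(J_\rho)_{xy}=(J_\rho)_{yx}=\mathbf I,\qquad (J_\rho)_{yw}=\rho((y\,w))\quad(y,w\ne x).\tag{3.9}$$

**Proposition 3.4.** *If equality holds in (1.3), then $\Xi$ is conjugate to $\kappa J_\rho$ for an $r$-dimensional representation $\rho$ of $H$.*

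*Proof.* All the inequalities of Step 2 must be equalities. From (3.7) and (3.8) we get $\beta=0$ and $\Xi_{yw}=\kappa u_{yw}$ for $y\neq w$, with each $u_{yw}$ unitary. We identify all the $\bar U_y$ with $\bar U_x$ so that $u_{xy}=\mathbf I$. By (3.9), it is enough to show that $(y\,w)\mapsto u_{yw}$ defines a representation of $H$.

Fix $y\ne x$ and choose $z\in R$ with $\sigma_z=(x\,y)$. Equality in (3.7) gives
$$D_z=\tfrac12\begin{pmatrix}\mathbf I&-\mathbf I\\-\mathbf I&\mathbf I\end{pmatrix}\quad\text{on }\bar U_x\oplus\bar U_y .$$
Write $A_z=\bigoplus_wP_w$. Since $A_z$ commutes with $D_z$, we have $P_x=P_y$, and we call this operator $P$.

By Lemma 2.7(1), equality in (3.5) implies that $\Xi$ commutes with $A_z-D_z$. For distinct $w,w'\notin\{x,y\}$, the blocks $(x,w)$, $(y,w)$ and $(w,w')$ of this relation read
$$u_{yw}=\mathbf I+2(P_w-P),\qquad (P-\tfrac12)u_{yw}+\tfrac12=u_{yw}P_w,\qquad P_wu_{ww'}=u_{ww'}P_{w'}.$$
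The first equation shows that $u_{yw}$ is Hermitian, and so is an involution equal to $u_{wy}$. As $y$ is arbitrary, this holds for all pairs. The second equation then says that $P$ commutes with $u_{yw}$.

Put $a=u_{yw}$, $a'=u_{yw'}$ and $u=u_{ww'}$. The third equation, together with the one obtained by exchanging $w$ and $w'$, gives
$$Y:=2(uPu-P)=a-ua'u=a'-uau .$$
We claim that $Y=0$. The last equality says that $a-a'$ anticommutes with $u$. Since $a-a'$ commutes with $P$, it commutes with $Y$. It also anticommutes with $a+a'$, and hence with $2Y=(a+a')-u(a+a')u$. So $Y$ vanishes on the image of $a-a'$.

The orthogonal complement of this image is $\ker(a-a')$, which is preserved by $a$, $a'$ and $u$. Exchanging the roles of $y$ and $w'$ above shows that $a$ anticommutes with $a'-u$. On $\ker(a-a')$ this gives $(a-u)^2=0$, so that $a=a'=u$ and $Y=0$ there. This proves the claim.

We have shown that
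$$u_{ww'}\,u_{yw'}\,u_{ww'}=u_{yw}$$
for all distinct $y,w,w'\ne x$. For a fourth index $v$, these relations give
$$u_{vw'}=u_{vw}u_{ww'}u_{vw}=u_{yw}(u_{yv}u_{yw'}u_{yv})u_{yw}=u_{yw}u_{vw'}u_{yw}.$$
So involutions with disjoint indices commute, and the Coxeter relations of $S_{n-1}$ hold. ∎

### Step 4: The extremal bundles

We use two classical facts (see [OV]). The sum of all transpositions acts on an irreducible representation of a symmetric group by the sum of the contents of its diagram, where the content of a box is its column number minus its row number. Also, if $\rho$ is irreducible with diagram $\lambda$, then $\operatorname{Ind}_H^G\rho=\bigoplus W_{\lambda+\square}$. The sum is over the boxes $\square$ which can be added to $\lambda$. It follows that $J_\rho$ acts on $W_{\lambda+\square}$ by the content $c(\square)$.

**Proposition 3.5.** *Let $\rho$ be irreducible of dimension $r$, with diagram $\lambda$. Then $E_\lambda=\mathcal V_H(\rho)$ is a stable bundle on $X=Z/H$, and*
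$$f_*E_\lambda=\bigoplus_\square\mathcal V_G(W_{\lambda+\square}).$$
*The summands are stable, of slopes $\mu(f_*E_\lambda)+\kappa\,c(\square)$. In particular equality holds in (1.3).*

*Proof.* The decomposition is Frobenius reciprocity. By (2.2), the slopes of the summands are $\kappa\,c(\square)$ plus a common constant. By (3.9) we have $\operatorname{Tr}J_\rho=0$ and $\operatorname{Tr}J_\rho^2=rn(n-1)$. So the constant is $\mu(f_*E_\lambda)$, and equality in (1.3) will follow from the stability claims.

Let $\Gamma$ be $H$ or $G$, and let $W$ be an irreducible representation of $\Gamma$ of dimension at most $N$. The pullback of $\mathcal V_\Gamma(W)$ lies between $W\otimes\mathcal O_Z(-R)$ and $W\otimes\mathcal O_Z$. Suppose that $\mathcal V_\Gamma(W)$ has a proper non-zero subbundle whose slope is at least its own. Pull this subbundle back and saturate it in $W\otimes\mathcal O_Z$. The quotient has degree at most $N\deg R<\operatorname{gon}(Z)$.

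By Lemma 2.2, the saturation is $W_0\otimes\mathcal O_Z$ for a proper non-zero subspace $W_0\subset W$. This subspace is $\Gamma$-invariant, which contradicts irreducibility. ∎

This completes the proof of Theorem B.

**Remark 3.6.** A hypothesis such as (1.2) is needed on every base. Let $u:B\to\mathbb P^1$ have degree $\gamma=\operatorname{gon}(B)$. Let $f$ be the pullback under $u$ of a general map $\mathbb P^1\to\mathbb P^1$ of degree $n\ge4$. Then $f$ is simple, with $b=(2n-2)\gamma$.

If $E$ is the pullback of $\mathcal O(1)$ from the source of that map, then $f_*E=u^*(\mathcal O^2\oplus\mathcal O(-1)^{n-2})$. So $S(E)=2(n-2)\gamma^2/n$, while the right side of (1.3) is $(n-1)\gamma^2/n$.

## §4. The bound for coherent systems

To pass from slopes to sections we need a crude bound on the base. It comes from the argument used for limit multiplicities in [DW].

**Lemma 4.1.** *Let $B$ have genus $h\ge2$ and hyperbolic injectivity radius $\iota$. If $F$ is semistable of slope at most $h-1$, then*
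$$h^0(F)\le\frac{(h-1)\operatorname{rank}F}{2\log\cosh(\iota/2)} .$$

*Proof.* We may assume that $F$ is stable. By the Narasimhan–Seshadri theorem [NS], it has a metric of constant central curvature. Put $\theta=\mu(F)/(h-1)\le1$. On the embedded disc $\{|\zeta|<\tanh(\iota/2)\}$ centred at any point $p$, there is then a holomorphic frame in which
$$|s|^2=(1-|\zeta|^2)^\theta\sum_i|s_i|^2 .$$
The area form is $4(1-|\zeta|^2)^{-2}$ times the Euclidean one. So the mean value inequality gives
$$\|s\|_{L^2}^2\ge8\pi\log\cosh(\iota/2)\,|s(p)|^2$$
for $s\in H^0(F)$.

This bounds the norm of evaluation at $p$, a map of rank at most $\operatorname{rank}F$. For an orthonormal basis $\phi_i$ of $H^0(F)$ we therefore have
$$\sum_i|\phi_i(p)|^2\le\frac{\operatorname{rank}F}{8\pi\log\cosh(\iota/2)} .$$
Now integrate over $B$, whose area is $4\pi(h-1)$. ∎

**Lemma 4.2.** *There is an absolute constant $c$ such that, for each $N$ and a general curve $B$ of genus $h\ge2$, every semistable bundle $F$ on $B$ of rank at most $N$ satisfies*
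$$\min\big(h^0(F),h^1(F)\big)\le c\,\frac h{\log h}\operatorname{rank}F .$$

*Proof.* By Serre duality we need only consider slopes between $0$ and $h-1$. In every large genus there is a hyperbolic surface whose injectivity radius is at least a fixed multiple of $\log h$ [LP]. By Lemma 4.1 the bound holds on that surface. The finitely many small genera are covered by Clifford's theorem, after increasing $c$.

For each of the finitely many ranks and degrees concerned, the curves on which the bound fails form a Zariski closed subset of the moduli space. This follows from boundedness, semistable reduction for bundles [L], and semicontinuity. These subsets are proper, so a general curve avoids them all. ∎

**Corollary 4.3.** *Theorem A holds.*

*Proof.* A general curve of genus $h$ has gonality $\lfloor(h+3)/2\rfloor$. So (1.2) holds in all ranks up to $r$.

(1) Let $E'$ be a semistable bundle on $X$ of rank $r'\le r$. Let $r_i,\mu_i$ be the ranks and slopes of the Harder–Narasimhan factors of $f_*E'$, and put
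$$P=\sum_ir_i(\mu_i-h+1)_+,\qquad Q=\sum_ir_i(h-1-\mu_i)_+ .$$
Riemann–Roch and Lemma 4.2, applied to each factor, give
$$h^0(E')\le P+r'\epsilon,\qquad h^1(E')\le Q+r'\epsilon .$$
By the Cauchy–Schwarz inequality,
$$(P+Q)^2\le nr'\sum_ir_i(\mu_i-h+1)^2=nr'\,S(E')+(P-Q)^2 .$$
So $4PQ\le nr'S(E')$, and Theorem B gives
$$\Big(\frac{h^0(E')}{r'}-\epsilon\Big)_+\Big(\frac{h^1(E')}{r'}-\epsilon\Big)_+\le\frac{b^2}{16(n-1)}.\tag{4.1}$$

Now let $(E,V)$ be $\alpha$-semistable of type $(d,r,k)$. Take $E'$ to be the last Harder–Narasimhan quotient of $E$, and let $V'\subset H^0(E')$ be the image of $V$. Then $\mu(E')\le d/r$, while the $\alpha$-slope of $(E',V')$ is at least that of $(E,V)$. Hence
$$\frac{h^0(E')}{r'}\ge\frac kr,\qquad \frac{h^1(E')}{r'}\ge\frac{k-d}r+g-1 .$$
Thus (4.1) implies (1.1).

(2) Let $\lambda$ be the rectangle with $p$ rows and $q$ columns. Two boxes can be added to it, with contents $q$ and $-p$. By Proposition 3.5, $f_*E_\lambda$ is the sum of two bundles whose slopes differ by $\kappa(p+q)$. Since $\operatorname{Tr}J_\rho=0$, the summand of larger slope has rank $Np/(p+q)$ and the other has rank $Nq/(p+q)$.

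Choose a line bundle $L$ on $B$ so that, after twisting by $L$, the midpoint of the two slopes lies in $(h-2,h-1]$. Put $E=E_\lambda\otimes f^*L$. Riemann–Roch on the two summands gives
$$h^0(E)\ge\frac{Np\kappa}2-N=r\Big(\frac b{4q}-n\Big),\qquad h^1(E)\ge\frac{Nq\kappa}2=\frac{rb}{4p}.$$
If $p=q$, then also $\mu(E)\le g-1$. ∎

**Remark.** Suppose that (1.2) holds, that $E$ is semistable, and that $f_*E$ has exactly two Harder–Narasimhan slopes, differing from their weighted mean by $\kappa q$ and $-\kappa p$, where $pq=n-1$. Then equality holds in (1.3). By Proposition 3.4, every constituent of $\rho$ is the $p\times q$ rectangle. So the rank of $E$ is divisible by the number of standard tableaux of that shape. For $p,q\ge2$ these extremal types therefore have no counterpart among line bundles.
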